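# Sharp Integrality Gaps for Graph Similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance between two graphs of the same order can be defined by minimising a matrix norm of the difference of their adjacency matrices, either over bijections or over optimal transport plans. Breitung, Gervens and Grohe asked for the exact gap between the two definitions for the edit, local edit and spectral distances. We answer these three questions.

For the edit distance, the optimal factor is $2$. This determines the constant in a problem raised by Goldreich, Krivelevich, Newman and Rozenberg in 2008. For the local edit distance, transport distance $t$ implies bijective distance at most $14t^{2/3}$, which is optimal up to the constant. For the spectral distance, the optimal exponent is $1/2$.

More generally, we determine the optimal exponent for every operator norm $\ell_p\to\ell_q$. With $s=\max\{q,p/(p-1)\}$, it is $\max\{1/s,1/2\}$ for finite $s$, and it jumps to $2/3$ at $s=\infty$. The only exception is $\ell_1\to\ell_\infty$, which has no gap.

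## 1 Introduction

Many graph metrics arise from the same recipe. Given graphs $G,H$ of order $n$ with adjacency matrices $A,B$, choose a matrix norm and minimise $\|A-PBP^\top\|$ over all permutation matrices $P$. After normalising to $[0,1]$, the entrywise $1$-norm gives the *edit distance* $\delta_{\mathsf{ed}}$, the cut norm gives the *cut distance* $\delta_\square$, and the operator norm $\ell_p\to\ell_q$ gives a distance $\delta_{p\to q}$. The cases $\delta_1:=\delta_{1\to1}$ and $\delta_2:=\delta_{2\to2}$ are the *local edit distance* and the *spectral distance* [5].

**Fractional Alignments.** Each of these metrics has an optimal transport version $\delta^{\mathsf{OT}}$, in which a vertex of $G$ may be split among several vertices of $H$. It equals the limit of the distances between larger and larger blowups of the two graphs [3, 8, 12]. This version extends to graphs of different orders and to limit objects, whereas the bijective version describes how one finite graph can be turned into another. Precise definitions are given in Section 2.

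**Integrality Gaps.** We always have $\delta^{\mathsf{OT}}\le\delta$. Passing from the fractional setting back to finite graphs requires a converse inequality that does not depend on $n$.

Goldreich, Krivelevich, Newman and Rozenberg [6] asked whether blowups preserve edit distance up to a constant factor. Pikhurko [15] proved that they do, with factor $3$, and an example of Matsliah [6, Appendix B] shows that the factor is at least $6/5$. Breitung, Gervens and Grohe [3] narrowed the range to $[4/3,2]$.

They also showed that no constant factor suffices for the local edit and spectral distances. For operator norms, the quantity to determine is therefore the *optimal exponent*
$$\alpha(p,q):=\sup\big\{\alpha>0 \;\big|\; \text{there is $C$ with }\delta_{p\to q}\le C\,(\delta^{\mathsf{OT}}_{p\to q})^\alpha\text{ for all $G,H$ of the same order}\big\}.$$
Their bounds give $\alpha(1,1)\in[\frac12,\frac23]$ and $\alpha(2,2)\in[\frac12,\frac34]$. They leave these two exponents and the factor for edit distance as open problems.

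We solve all three problems and find the exponent of every operator norm. Throughout, $p^*$ is the Hölder conjugate of $p$, and
$$s:=\max\{q,p^*\}.$$

**Theorem 1 (Optimal Gaps).**

1. *The least $C$ such that $\delta_{\mathsf{ed}}\le C\,\delta_{\mathsf{ed}}^{\mathsf{OT}}$ for all graphs of the same order is $C=2$.*
2. *For all $1\le p,q\le\infty$ with $(p,q)\ne(1,\infty)$,*
$$\alpha(p,q)=\begin{cases}1/s&\text{if }1\le s\le2,\\ 1/2&\text{if }2\le s<\infty,\\ 2/3&\text{if }s=\infty.\end{cases}$$
*For $(p,q)=(1,\infty)$, the bijective and fractional distances are equal.*

The case $s=1$ is equivalent to the cut distance, and its exponent is due to [3]. Among the norms $\ell_p\to\ell_p$, the exponent is $1/2$ for all $1<p<\infty$ and $2/3$ at both endpoints. The theorem combines results of [3] with the following new bounds.

**Theorem 2 (Upper Bounds).** *For all graphs of the same order,*
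$$\delta_1\le14\,\big(\delta_1^{\mathsf{OT}}\big)^{2/3}\qquad\text{and}\qquad\delta_{p\to q}\le C_s\sqrt{\delta^{\mathsf{OT}}_{p\to q}}\,\log\frac{2}{\delta^{\mathsf{OT}}_{p\to q}}\quad\text{if }2\le s<\infty,$$
*where $C_s$ depends only on $s$, and the last expression is read as $0$ if $\delta^{\mathsf{OT}}_{p\to q}=0$.*

Theorem 2 follows from Theorems 8 and 11.

**Theorem 3 (Lower Bounds).**

1. *For every $\varepsilon>0$, there are graphs with $\delta_{\mathsf{ed}}\ge(2-\varepsilon)\,\delta_{\mathsf{ed}}^{\mathsf{OT}}>0$.*
2. *For infinitely many $n$, there are graphs of order $n$ with $\delta_2^{\mathsf{OT}}\le 2\log n/n$ and $\delta_{p\to q}\ge n^{-1/s}/18$ for all $p,q$.*

Theorem 3 follows from Propositions 6 and 10 and Lemma 5(d).

### 1.1 Related Work

The comparison of bijective and fractional distances began with the cut distance in the theory of graph limits [2, 12]. Metrics based on other matrix norms were developed in [5, 8]. Mémoli and Needham [14] study the corresponding question for metric measure spaces, where the two versions are the Gromov–Monge and Gromov–Wasserstein distances.

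The closest work is [3]. From it we take the use of marker vertices, the method of locking them, and the idea of averaging shifts along paths. Its $4/3$ example already uses the cancellation between two opposite shifts that drives our construction for edit distance.

Our rounding for the local edit distance starts with iterated rounding in the style of Beck and Fiala [1]. Long paths in the support of matching solutions with side constraints were exploited by Grandoni, Ravi and Singh [7]. For the other norms, we use expander decompositions [11], Matoušek's Poincaré inequality [13], Maurey's sampling argument [16], and the dependent rounding of Chekuri, Vondrák and Zenklusen [4], which also appears in [3].

Our spectral construction is related to thin matchings [9]. For spanning trees, separations between cut thinness and spectral thinness appear in [10].

## 2 Preliminaries

Graphs are finite, simple and undirected. We write $\log$ for the binary logarithm and $[n]:=\{1,\dots,n\}$. The graphs $G,H$ have vertex sets $V,W$ of size $n$ and adjacency matrices $A,B$. We let $\rho_G(v,v'):=|N_G(v)\triangle N_G(v')|$, and define $\rho_H$ likewise.

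A *fractional alignment* is a matrix $Q$ in the set $\mathrm{DS}(V,W)$ of doubly stochastic matrices. We regard $\operatorname{supp}Q$ as the edge set of a bipartite graph on the disjoint union of $V$ and $W$. A bijection $\pi$ is identified with its permutation matrix $P_\pi$ and with the corresponding perfect matching. By the Birkhoff–von Neumann theorem, for every $Q$ there is a random bijection $\pi$ with $\mathbb E P_\pi=Q$.

For $e=(v,w)$ and $e'=(v',w')$, let $D(e,e'):=A(v,v')-B(w,w')$. The *local cost* and the *edit cost* are
$$\mathcal L_Q(e):=\sum_{e'}|D(e,e')|\,Q(e'),\qquad \mathcal C_{\mathsf{ed}}(Q):=\sum_eQ(e)\,\mathcal L_Q(e).$$
The minima of $\mathcal C_{\mathsf{ed}}$ over bijections and over fractional alignments are $\mathsf d_{\mathsf{ed}}=n^2\delta_{\mathsf{ed}}$ and $\mathsf d^{\mathsf{OT}}_{\mathsf{ed}}=n^2\delta^{\mathsf{OT}}_{\mathsf{ed}}$.

Equip $\operatorname{supp}Q$ with the probability measure $Q/n$, and consider the self-adjoint operator
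$$(T_Qf)(e):=\frac1n\sum_{e'}D(e,e')\,Q(e')\,f(e').$$
Let $\gamma_{p\to q}(Q)$ be its norm from $L^p$ to $L^q$, and let $\gamma_\square(Q):=\max_{S,S'}|\langle \mathbf 1_S,T_Q\mathbf 1_{S'}\rangle|$. Minimising these over bijections gives $\delta_{p\to q}$ and $\delta_\square$. Minimising over $\mathrm{DS}(V,W)$ gives $\delta^{\mathsf{OT}}_{p\to q}$ and $\delta_\square^{\mathsf{OT}}$. These are the definitions of [3], with the weights moved into the measure.

Note that $\gamma_{1\to1}(Q)=\frac1n\max_{e\in\operatorname{supp}Q}\mathcal L_Q(e)$. We write $\mathsf d_p:=n\,\delta_{p\to p}$ and $\mathsf d^{\mathsf{OT}}_p:=n\,\delta^{\mathsf{OT}}_{p\to p}$.

If one of these costs vanishes at $Q$, then $D$ vanishes on $\operatorname{supp}Q\times\operatorname{supp}Q$, so every bijection contained in $\operatorname{supp}Q$ is an isomorphism. When proving upper bounds, we may therefore assume that the fractional distance is positive.

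**Theorem 4 (Breitung, Gervens and Grohe [3]).**

- (a) *All graphs of the same order satisfy $\delta_{\mathsf{ed}}\le2\delta^{\mathsf{OT}}_{\mathsf{ed}}$, $\ \delta_2\le(1+2\sqrt2)(\delta_2^{\mathsf{OT}})^{1/2}$, and $\delta_\square\le C_\varepsilon(\delta^{\mathsf{OT}}_\square)^{1-\varepsilon}$ for every $0<\varepsilon<1$.*
- (b) *For every even $r\ge2$, there are graphs on $\Theta(r^3)$ vertices with $\mathsf d_1=r$ and $\mathsf d_1^{\mathsf{OT}}=1$.*

The following comparisons are proved in Appendix A.

**Lemma 5.** *For every fractional alignment, the following hold.*

- (a) $\gamma_{p\to q}=\gamma_{q^*\to p^*}$ *and* $\gamma_\square\le\gamma_{p\to q}\le\gamma_{s^*\to s}\le1$.
- (b) *If $s<\infty$, then $\gamma_{p\to q}\le(8\gamma_\square)^{1/s}$ and $\gamma_{p\to q}\le\gamma_{2\to2}^{\min\{1,2/s\}}$.*
- (c) *If $q<\infty$, then $\gamma_{1\to q}=\gamma_{1\to1}^{1/q}$.*
- (d) *If the alignment is a bijection, then $\gamma_{p\to q}\ge n^{-1/s}\gamma_{1\to1}$.*

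## 3 The Optimal Integrality Gaps

This section states the four main steps, explains their ideas, and derives Theorem 1. The complete proofs of the four steps are in Appendices B–D.

### 3.1 Edit Distance

**Proposition 6.** *For every integer $h\ge20$, there are graphs $G,H$ and a number $\Lambda>0$ with*
$$\mathsf d_{\mathsf{ed}}(G,H)\ge\Big(1-\frac{19}h\Big)\Lambda\qquad\text{and}\qquad\mathsf d^{\mathsf{OT}}_{\mathsf{ed}}(G,H)\le\Big(\frac12+\frac3h\Big)\Lambda.$$

*Proof Idea.* Place the vertices on a line. Between two neighbouring intervals, join $x$ and $y$ in $G$ according to the parity of $\lfloor(x+y)/b\rfloor$. In $H$, replace $x+y$ by $x+y-1$. The adjacency matrices then show the same stripes, offset by one.

Shifting all vertices by $\kappa$ leaves an offset of $2\kappa-1$, which is never zero for an integer $\kappa$. The average of the shifts by $0$ and by $1$ removes the offset for half of the pairs, and so halves the cost.

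A general bijection is not a shift. However, if its jumps are shorter than the stripe width $b$, then its net flow along the line is a constant integer $\kappa$, and the same lower bound holds. Longer jumps can be discouraged by markers, but these add to the fractional cost and reduce the ratio.

We overcome this by superimposing many stripe widths $2,4,8,\dots$ that share one set of markers. The markers are cheap compared with all scales together, yet they bound the total displacement of a good bijection. This displacement suffices to disturb only a small fraction of the scales. ∎

**Remark 7.** The construction also applies to metric spaces. Give distinct vertices distance $2$ if they are adjacent and $1$ otherwise. For each fixed $1\le r<\infty$, the ratio between the Gromov–Monge and Gromov–Wasserstein distances of order $r$ (with uniform measures) is then at least $2^{1/r}-o(1)$ as $h\to\infty$. See the end of Appendix B.

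### 3.2 Local Edit Distance

**Theorem 8.** *For all graphs of order $n$ and all integers $r\ge2$,*
$$\mathsf d_1\le(3r+1)\,\mathsf d_1^{\mathsf{OT}}+16n/r^2.$$
*Consequently, $\delta_1\le14(\delta_1^{\mathsf{OT}})^{2/3}$.*

By Theorem 4(b), this is optimal up to the constant. The proof rests on a rounding lemma for arbitrary weight functions.

**Lemma 9.** *Let $Q\in\mathrm{DS}(V,W)$, let $r\ge2$ be an integer, and let $(c_i)$ be a finite family of nonnegative functions on $\operatorname{supp}Q$ such that*
$$\sum_eQ(e)\,c_i(e)\le L\ \text{ for all }i,\qquad\sum_ic_i(e)\le L\ \text{ for all }e.$$
*Then there is a perfect matching $M_0\cup M_1\subseteq V\times W$ such that*

1. *$M_0\subseteq\operatorname{supp}Q$ and $c_i(M_0)\le(r+1)L$ for all $i$;*
2. *$|M_1|\le16n/r^2$;*
3. *the ends of each pair in $M_1$ have distance at most $2r-1$ in $\operatorname{supp}Q$.*

*Proof Idea.* Iterated rounding reduces the fractional edges to cycles and $O(n/r)$ paths. Edges of value at least $1/r$ can be used at the price of a factor $r$. The other edges on these paths form $O(n/r)$ short groups, and a random matching uses each group with probability less than $1/r$. Each group that is used can be bypassed with one exceptional pair, which leaves $O(n/r^2)$ such pairs. ∎

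### 3.3 Spectral Distance

The next construction has a very small fractional spectral distance, although every bijection mismatches linearly many pairs at some vertex.

**Proposition 10.** *For infinitely many $n$, there are graphs $G,H$ of order $n$ with*
$$\mathsf d_1(G,H)\ge n/18\qquad\text{and}\qquad\mathsf d_2^{\mathsf{OT}}(G,H)\le2\log n.$$

With $t=\delta_2^{\mathsf{OT}}$, Lemma 5(d) gives $\delta_2=\Omega\big(\sqrt{t/\log(1/t)}\big)$ for these graphs. Thus the spectral bound in Theorem 4(a) is tight up to the factor $\sqrt{\log(1/t)}$.

*Proof Idea.* The neighbourhoods form two clusters at Hamming distance $\Omega(n)$, and one vertex changes cluster between $G$ and $H$. A bijection must therefore make a large error somewhere.

A fractional alignment can send one unit of mass through a tree in the first cluster, across to the second cluster in many small portions, and back through another tree. We label the trees using Walsh functions. All steps on the same level are then orthogonal, and their squared lengths grow exactly as fast as their masses decrease. Each of the logarithmically many levels contributes little to the spectral norm. ∎

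### 3.4 General Operator Norms

**Theorem 11.** *Let $2\le s<\infty$ and $t:=\delta_{p\to q}^{\mathsf{OT}}(G,H)>0$. Then $\delta_{p\to q}(G,H)\le C_s\sqrt t\,\log(2/t)$.*

*Proof Idea.* It suffices to find a bijection along which certain functions on $V\cup W$ vary little, given that they vary little along $Q$. We decompose $Q$ into expanders. An edge whose ends have large degree in its expander is controlled by a Poincaré inequality, and the remaining edges have small total mass. This loses a factor $\log n$, which is acceptable when $n$ is polynomial in $1/t$. For larger $n$, the relevant functions have a small net, and concentration gives a linear bound. ∎

*Proof of Theorem 1.* The first assertion follows from Theorem 4(a) and Proposition 6.

Let $s<\infty$. By Lemma 5(b) and (d), the graphs of Proposition 10 satisfy
$$\delta_{p\to q}\ge n^{-1/s}/18\qquad\text{and}\qquad\delta^{\mathsf{OT}}_{p\to q}\le(2\log n/n)^{\min\{1,2/s\}}.$$
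Hence $\alpha(p,q)\le\max\{1/s,1/2\}$. For $s\ge2$, Theorem 11 gives equality. For $s\le2$, Lemma 5 and Theorem 4(a) give
$$\delta_{p\to q}\le(8\delta_\square)^{1/s}\le(8C_\varepsilon)^{1/s}\big(\delta^{\mathsf{OT}}_{p\to q}\big)^{(1-\varepsilon)/s},$$
so equality holds as well.

Let $s=\infty$. By duality, we may assume $p=1$. If $q<\infty$, Lemma 5(c) gives $\alpha(1,q)=\alpha(1,1)$, which is $2/3$ by Theorems 8 and 4(b). If $q=\infty$, both distances are $0$ for isomorphic graphs and $1$ otherwise. ∎

## 4 Conclusion

We have determined the optimal factor for edit distance and the optimal exponent for every operator norm. For the local edit distance, the bounds match up to a constant. For finite $s$, they match only up to lower-order factors. In particular, we do not know whether the square-root bound for the spectral distance can be improved by a logarithmic factor. The fourth problem listed in [3], Lovász's conjectured factor for the cut distance, is not treated here.

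**Statement on AI Use.** This paper was written by an AI system. Its proofs have not been checked by a proof assistant.

## A Extended Preliminaries

*Proof of Lemma 5.* (a) The equality is duality for the self-adjoint operator $T_Q$. The inequalities follow from $|D|\le1$ and the monotonicity of $L^p$-norms on a probability space, since $s^*\le p$ and $q\le s$.

(b) By (a), it suffices to bound $\gamma_{s^*\to s}$. We apply the Riesz–Thorin theorem. Over the complex numbers, $T_Q$ has norm at most $1$ from $L^1$ to $L^\infty$, and norm $\gamma_{2\to2}$ on $L^2$. Its real norm from $L^\infty$ to $L^1$ is at most $4\gamma_\square$, by splitting two sign functions into positive and negative parts. So its complex norm between these spaces is at most $8\gamma_\square$.

Interpolating between $\infty\to1$ and $1\to\infty$ gives the first bound. For $s\ge2$, interpolating between $2\to2$ and $1\to\infty$ gives the second. For $s\le2$, the second follows from monotonicity.

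(c) The norm from $L^1$ is the largest $L^q$-norm of a column $D(\cdot,e')$, and $|D|^q=|D|$.

(d) Choose a matched pair $e$ of largest local cost, and let $f:=D(e,\cdot)$. Then $\|f\|_p\le1$ and $(T_Qf)(e)=\gamma_{1\to1}$. As $e$ has measure $1/n$, we get $\gamma_{p\to q}\ge n^{-1/q}\gamma_{1\to1}$. By duality, the same holds with $p^*$ in place of $q$. ∎

In Appendix D we use the following special case of dependent rounding.

**Lemma 12 ([4, Theorem 1.1]).** *Let $Q\in\mathrm{DS}(V,W)$ and $0<\eta<1/2$. There is a random matching $M$ containing each pair $e$ with probability $(1-\eta)Q(e)$ and having the following property. If $Z=\sum_{e\in M}a_e$ for fixed $a_e\in[0,1]$, and $\mu>0$ satisfies $\mu\ge\mathbb EZ$, then $\Pr(Z\ge2\mu)\le\exp(-\eta\mu/20)$.*

## B The Integrality Gap of the Edit Distance

We use a variant of the marker lemma of [3, Appendix C].

**Lemma 13.** *Let $G_0,H_0$ be graphs on a common vertex set $V_0$, let $z_1,\dots,z_k\in V_0$ be distinct, and let $\tau\ge1$ be an integer. One can add the same new vertices to both graphs, with the same incident edges, so that:*

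1. *every bijection of edit cost less than $\tau$ fixes each $z_j$ and maps $V_0$ onto itself;*
2. *if $Q\in\mathrm{DS}(V_0,V_0)$ fixes each $z_j$, then extending $Q$ by the identity preserves its edit cost.*

*Proof.* Put $R:=\tau+|V_0|$. Add a clique on $(k+2)R$ vertices, and join $z_j$ to the first $jR$ of them. In both graphs, $z_j$ has degree in $[jR,jR+|V_0|)$. The other vertices of $V_0$ have degree less than $|V_0|$, and the new vertices have degree at least $(k+1)R$.

These ranges are at least $\tau$ apart. Since the edit cost of $\pi$ is at least $|\deg_G(v)-\deg_H(\pi(v))|$ for every $v$, the first assertion follows. For the second, any two vertices matched by the extension of $Q$ have the same neighbours in the clique. ∎

### B.1 The Construction

Fix $h\ge20$, and set
$$m:=h^3,\qquad K:=h^5,\qquad\lambda:=h^7,\qquad N:=2^{K+1}m,\qquad\Lambda:=KmN.$$
Thus $\lambda N=\Lambda/h$. The *core* is $X:=[N]$.

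For each $k\in[K]$, divide $X$ into consecutive intervals of length $2^{k+1}m$, called the *blocks of level $k$*. Such a block has *stripe width* $b:=2^k$. It consists of a left half $I$ and a right half $J$, each of length $\ell:=mb$. The halves of the blocks of level $1$ are called *cells*. Two distinct core vertices either lie in the same cell or lie in different halves of exactly one block.

Cells are independent sets. For each block and all $x\in I$, $y\in J$, let
$$xy\in E(G)\iff\Big\lfloor\frac{x+y}b\Big\rfloor\text{ is odd},\qquad xy\in E(H)\iff\Big\lfloor\frac{x+y-1}b\Big\rfloor\text{ is odd}.$$

For each $i\in[N-1]$, add to both graphs $\lambda$ *markers* adjacent to $1,\dots,i$. Core vertices $x,y$ then differ in their adjacency to exactly $\lambda|x-y|$ markers. Finally, apply Lemma 13 to the markers with $\tau:=\Lambda$.

### B.2 The Fractional Cost

**Lemma 14.** $\mathsf d^{\mathsf{OT}}_{\mathsf{ed}}(G,H)\le(\frac12+\frac3h)\Lambda$.

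*Proof.* Let $Q$ be the average of the identity and the bijection that shifts the core cyclically by one and fixes everything else. By Lemma 13, we may ignore the added clique. The ordered core–marker pairs contribute $2\lambda(N-1)$.

Consider a block, and let $x\in I$ and $y\in J$, neither being the last vertex of its half. The pair is compared with $(x+\xi,y+\xi')\in I\times J$, where $\xi,\xi'\in\{0,1\}$ are uniform and independent. A mismatch occurs only if $\xi=\xi'=0$ and $b\mid x+y$, or if $\xi=\xi'=1$ and $b\mid x+y+1$.

Each residue of $x+y$ modulo $b$ occurs $\ell^2/b=m\ell$ times in $I\times J$. These pairs therefore contribute at most $m\ell/2$. At most $2\ell$ further pairs involve a last vertex. The lengths $2\ell$ of all blocks sum to $KN$, so counting both orientations gives at most $(m/2+2)KN$.

An ordered pair within a cell contributes only if it involves the last vertex of that cell. There are at most $2N$ such pairs. Altogether,
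$$\mathcal C_{\mathsf{ed}}(Q)\le\frac\Lambda2+2KN+2N+2\lambda N\le\Big(\frac12+\frac3h\Big)\Lambda.\qquad∎$$

### B.3 The Cost of a Bijection

Let $\pi$ be a bijection of cost less than $\Lambda$. By Lemma 13, it fixes the markers and permutes $X$. For $x\in X$ and $Y\subseteq X$, write
$$\Delta_x:=\pi(x)-x,\qquad U(Y):=\sum_{x\in Y}|\Delta_x|.$$
The core–marker pairs contribute $2\lambda U(X)$, and hence
$$U(X)\le hN/2.\tag{1}$$

Call $x$ *short at level $k$* if $|\Delta_x|<2^{k-1}$. A block $Z$ of level $k$ is *good* if all vertices in $Z\cup\pi^{-1}(Z)$ are short at level $k$.

A vertex $x$ spoils at most two blocks on each level with $2^k\le2|\Delta_x|$, and none on the other levels. The blocks it spoils have total length at most $4m\sum_{2^k\le2|\Delta_x|}2^k\le16m|\Delta_x|$. By (1), it follows that
$$\sum_{Z\text{ good}}|Z|\ge KN-8mhN=\Big(1-\frac8h\Big)KN.\tag{2}$$

**Lemma 15.** *In a good block $Z=I\cup J$, the number of pairs in $I\times J$ mismatched by $\pi$ is at least*
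$$(1-8/h)\,m\ell-2h\,U(Z)-2\ell.$$

*Proof.* Throughout, "short" refers to the level of $Z$. Define a cutoff function on $\mathbb Z$ by
$$\phi(x):=\min\Big\{1,\ \frac h\ell\max\{0,\operatorname{dist}(x,\mathbb Z\setminus I)-b\}\Big\},$$
and let $\psi(y):=\phi(y-\ell)$ be its translate to $J$. Both functions are $(h/\ell)$-Lipschitz and have total variation at most $2$. Their common sum $S:=\sum_x\phi(x)$ satisfies
$$\ell\ge S\ge\ell-2(b+\ell/h)\ge(1-4/h)\ell.$$

If $\phi(x)\psi(y)>0$, then $\pi(x)\in I$, $\pi(y)\in J$ and $|\Delta_x+\Delta_y-1|<b$. Hence
$$F(x,y):=\Big\lfloor\frac{\pi(x)+\pi(y)-1}b\Big\rfloor-\Big\lfloor\frac{x+y}b\Big\rfloor$$
lies in $\{-1,0,1\}$, and it is nonzero exactly if the pair is mismatched. So the number of mismatches is at least $|\sum_{x,y}\phi(x)\psi(y)F(x,y)|$.

With $\nu(z):=z/b-\lfloor z/b\rfloor\in[0,1)$, this sum equals $\Sigma_1-\Sigma_2$, where
$$\Sigma_1:=\frac1b\sum_{x,y}\phi(x)\psi(y)(\Delta_x+\Delta_y-1),$$
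$$\Sigma_2:=\sum_{x,y}\phi(x)\psi(y)\big(\nu(\pi(x)+\pi(y)-1)-\nu(x+y)\big).$$

*The main term.* For $i\in\mathbb Z$, consider the net flow of short vertices from left to right,
$$\kappa(i):=\sum_{x\text{ short}}\big(\mathbf 1[x\le i]-\mathbf 1[\pi(x)\le i]\big).$$
For $i\in Z$, both $i$ and $\pi^{-1}(i)$ are short, so $\kappa(i)=\kappa(i-1)$. Thus $\kappa(i)$ is a constant integer $\kappa$ on $Z$. Summing against $\phi$ gives
$$\kappa S=\sum_{x\text{ short}}\operatorname{sgn}(\Delta_x)\sum_{\min\{x,\pi(x)\}\le i<\max\{x,\pi(x)\}}\phi(i).$$
A short vertex outside $I$ contributes zero, by the definition of $\phi$. Every $x\in I$ is short, and its contribution differs from $\phi(x)\Delta_x$ by at most $\frac h\ell\Delta_x^2\le\frac{hb}{2\ell}|\Delta_x|$. Therefore
$$\Big|\sum_x\phi(x)\Delta_x-\kappa S\Big|\le\frac{hb}{2\ell}U(I).$$
The same holds for $\psi$ and $J$, with the same $\kappa$. Consequently,
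$$\Big|\Sigma_1-(2\kappa-1)\frac{S^2}b\Big|\le\frac h2U(Z).$$
Since $2\kappa-1$ is odd, $|\Sigma_1|\ge(1-8/h)m\ell-\frac h2U(Z)$.

*The error term.* Changing variables separately in the two parts of $\Sigma_2$ gives
$$\Sigma_2=\sum_{x,y\in X}\nu(x+y-1)\big(\phi(\pi^{-1}(x))\,\psi(\pi^{-1}(y))-\phi(x-1)\,\psi(y)\big).$$
If $\phi(\pi(x))>0$, then $x$ is short and hence lies in $I$. Thus $\sum_x|\phi(\pi(x))-\phi(x)|\le\frac h\ell U(I)$, and likewise for $\psi$ and $J$. Replacing the two factors one at a time, we obtain
$$|\Sigma_2|\le S\Big(\frac h\ell U(I)+2+\frac h\ell U(J)\Big)\le hU(Z)+2\ell.$$
Combining the two estimates proves the lemma. ∎

*Proof of Proposition 6.* Sum Lemma 15 over all good blocks and count both orientations. Each core vertex lies in $K$ blocks. By (1) and (2),
$$\mathcal C_{\mathsf{ed}}(\pi)\ge\Big(1-\frac8h\Big)^2\Lambda-4hK\,U(X)-2KN\ge\Big(1-\frac{16}h-\frac2h-\frac2{h^3}\Big)\Lambda\ge\Big(1-\frac{19}h\Big)\Lambda.$$
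Bijections of cost at least $\Lambda$ satisfy this bound trivially. Lemma 14 completes the proof. ∎

To verify Remark 7, replace $|D|$ by the $r$-th power of the absolute difference of the two distances. This does not change the cost of a bijection. For the alignment of Lemma 14, it changes only the terms in which exactly one of $v=v'$ and $w=w'$ holds. These terms have total weight $N$, so the cost increases by at most $2^rN=o(\Lambda)$.

## C The Integrality Gap of the Local Edit Distance

*Proof of Lemma 9.* The rounding has two phases.

**Phase 1: Iterated Rounding.** We maintain a doubly stochastic matrix $x$, initially $Q$. Let $F:=\{e\mid0<x(e)<1\}$, and let $V(F)$ be the set of ends of these edges. Call $c_i$ *active* if $c_i(F)>rL$. Since $\sum_ic_i(F)\le L|F|$, at most $|F|/r$ functions are active.

Suppose there is a nonzero $z\in\mathbb R^F$ whose sum at every vertex is zero and which is orthogonal to all active $c_i$. Then move $x$ in direction $z$ until another entry becomes integral. Each step shrinks $F$, so the process ends, and an inactive function never becomes active again.

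If $c_i$ is active at the end, then $\langle c_i,x\rangle=\langle c_i,Q\rangle\le L$. Otherwise, consider the first time at which it is inactive. At that time the edges of value $1$ have total weight at most $L$, and $F$ has weight at most $rL$. The support never grows. So the final matrix satisfies, for every $i$,
$$\langle c_i,x\rangle\le L\qquad\text{or}\qquad c_i(\operatorname{supp}x)\le(r+1)L.\tag{3}$$

At termination there are at least as many equations as variables, that is, $|F|\le|V(F)|+|F|/r$. As $|V(F)|\le2n$ and $r\ge2$, this implies
$$|F|\le4n\qquad\text{and}\qquad|F|-|V(F)|\le4n/r.$$

Every vertex of $V(F)$ has degree at least $2$ in $F$. Apart from the components that are cycles, $F$ therefore splits into *threads*: paths, possibly closed, whose inner vertices have degree $2$ and whose ends have degree at least $3$. The number of threads is
$$\frac12\sum_{\deg_F u\ge3}\deg_Fu\le\frac32\sum_{u\in V(F)}(\deg_Fu-2)=3\big(|F|-|V(F)|\big)\le\frac{12n}r.$$

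Along a thread or a cycle component, the values of $x$ alternate between some $\theta$ and $1-\theta$. A perfect matching in $\operatorname{supp}x$ contains exactly one of the two alternating classes of edges.

**Phase 2: Bypassing Light Edges.** Call $e\in F$ *light* if $x(e)<1/r$. On each thread, at most one of the two classes is light. Divide this class into *groups* of $r$ consecutive members and possibly one smaller group. The total number of groups is at most $12n/r+|F|/r\le16n/r$.

Choose a random perfect matching $M$ with marginals $x$. It contains either all or none of the edges of a group, and the former has probability less than $1/r$. Fix an outcome containing at most $16n/r^2$ groups. On each cycle component, change $M$, if necessary, to a class whose values are at least $1/2$.

Each group contained in $M$ spans an alternating path $e_1,f_1,e_2,\dots,f_{k-1},e_k$ with $k\le r$, where the $e_j$ are light and the $f_j$ are not. This path has odd length, so its ends lie on opposite sides of the bipartition. The paths of different groups in $M$ are vertex-disjoint.

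For each such group, replace $e_1,\dots,e_k$ by $f_1,\dots,f_{k-1}$ and the pair formed by the two ends. Put this last pair in $M_1$. Let $M_0$ consist of all other edges of the resulting perfect matching.

Assertions 2 and 3 hold by construction. Every $e\in M_0$ has $x(e)\ge1/r$. Thus $c_i(M_0)$ is at most both $r\langle c_i,x\rangle$ and $c_i(\operatorname{supp}x)$, and (3) gives assertion 1. ∎

*Proof of Theorem 8.* Let $Q$ be optimal and $L:=\mathsf d_1^{\mathsf{OT}}$, so that $\mathcal L_Q(e)\le L$ for all $e\in\operatorname{supp}Q$. For $v\in V$ and $e\in V\times W$, let
$$c_v(e):=\sum_wQ(v,w)\,|D((v,w),e)|\in[0,1].$$
Then $\sum_eQ(e)c_v(e)=\sum_wQ(v,w)\mathcal L_Q(v,w)\le L$. Moreover, $\sum_vc_v(e)=\mathcal L_Q(e)\le L$ for $e\in\operatorname{supp}Q$. Let $\pi=M_0\cup M_1$ be the bijection provided by Lemma 9.

If $(v,w),(v,w')\in\operatorname{supp}Q$, then the column sums of $Q$ and the triangle inequality give
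$$\rho_H(w,w')=\sum_{v'',w''}Q(v'',w'')\,|B(w,w'')-B(w',w'')|\le\mathcal L_Q(v,w)+\mathcal L_Q(v,w')\le2L.$$
For $(v,w)\in\operatorname{supp}Q$, the vertices $w$ and $\pi(v)$ have distance at most $2r$ in $\operatorname{supp}Q$. Hence $\rho_H(w,\pi(v))\le2rL$, and
$$\mathcal L_\pi(v,\pi(v))\le\sum_{e\in\pi}|D((v,w),e)|+2rL.$$
Averaging over $w$ with weights $Q(v,w)$ yields
$$\mathcal L_\pi(v,\pi(v))\le c_v(M_0)+|M_1|+2rL\le(3r+1)L+16n/r^2.$$

For $t:=L/n\in(0,1]$, choose $r:=\lceil2t^{-1/3}\rceil\le3t^{-1/3}$. Dividing by $n$ gives $\delta_1\le10t^{2/3}+4t^{2/3}$. ∎

## D The Integrality Gaps of the Spectral Distance and Other Operator Norms

### D.1 The Lower Bound

Fix $k\ge2$, and let $M:=2^k$ and $\Omega:=\{0,\dots,M-1\}$. Write $\omega_j$ for the binary digit of $\omega$ with value $2^j$. The *Walsh functions* on $\Omega$ are
$$\chi_a(\omega):=(-1)^{\sum_ja_j\omega_j}\qquad(a\in\Omega).$$
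A *dyadic interval of length $2^j$* is a set of the form $\{i2^j,\dots,(i+1)2^j-1\}\subseteq\Omega$. On any such interval, the functions $\chi_a$ with $a<2^j$ are pairwise orthogonal.

**The Tree.** We build a tree $T$ whose nodes $x$ carry labels $\chi^x\in\{\pm1\}^\Omega$. Start with nodes $a=0,\dots,M/2-1$, labelled $\chi_a$.

For $0\le j\le k-2$ and $a<2^j$, the functions $\chi_a$ and $\chi_{a+2^j}$ differ on $\{\omega\mid\omega_j=1\}$. This set is a union of $M/2^{j+1}$ dyadic intervals of length $2^j$. Join $a$ to $a+2^j$ by a new path with $M/2^{j+1}$ edges, along which the signs on these intervals are flipped one interval at a time. These edges have *level $j$*.

The result is a tree with root $0$. Each level has $M/2$ edges, so $|T|=1+(k-1)M/2$. We record two properties of the edges of level $j$.

- The labels of the ends of such an edge differ by $\pm2\chi_a\mathbf 1_I$, where $a<2^j$ and $I$ is dyadic of length $2^j$. Different edges have different pairs $(a,I)$, so these differences are pairwise orthogonal.
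- An edge between $a$ and $a+2^j$ lies on the path from $0$ to $a'\in\{0,\dots,M/2-1\}$ exactly if $a'\equiv a+2^j\pmod{2^{j+1}}$. This holds for a fraction $2^{-j-1}$ of all $a'$.

**The Graphs.** Each *core vertex* has a *pattern* $z\in\{\pm1\}^{\Omega\times[2]}$. The core consists of:

- a *left* vertex $x^+$ with pattern $(\chi^x,\chi^x)$ and a *right* vertex $x^-$ with pattern $(\chi^x,-\chi^x)$, for each node $x$ of $T$;
- $4kM$ additional left vertices with the pattern of $0^+$;
- a vertex $u$, which in $G$ is left and has the pattern of $0^+$, and in $H$ is right and has the pattern of $0^-$.

There are $4kM$ *markers* $(\omega,c,\sigma,i)\in\Omega\times[2]\times\{\pm1\}\times[k]$. Such a marker is adjacent to the core vertices whose pattern satisfies $z(\omega,c)=\sigma$. There are no other edges. The order is $n=2|T|+1+8kM\le9kM$.

*Proof of Proposition 10.* **Bijections.** Each differing entry of two patterns contributes $2k$ to the distance $\rho$ between the two neighbourhoods. An edge of $T$ changes at most $M/4$ entries of the label. So the left vertices of $G$ are connected by steps of $\rho_G$-length at most $kM$.

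A left pattern and a right pattern always differ in exactly $M$ entries. Also, every core vertex has degree $2kM$, and its neighbourhood is disjoint from that of any marker. Thus the three classes of $H$ (left vertices, right vertices and markers) have pairwise $\rho_H$-distance at least $2kM$.

Suppose that all local costs of a bijection $\pi$ are less than $kM/2$. Then $\rho_H(\pi(v),\pi(v'))<\rho_G(v,v')+kM$ for all $v,v'$. Hence $\pi$ maps all left vertices of $G$ into a single class of $H$. But $G$ has $|T|+4kM+1$ left vertices, and every class of $H$ is smaller. This contradiction proves $\mathsf d_1\ge kM/2\ge n/18$.

**A Fractional Alignment.** For $0\le a<M/2$, let $\pi_a$ be the cyclic permutation
$$u\to0^+\to\dots\to a^+\to a^-\to\dots\to0^-\to u,$$
which follows the tree paths and fixes all other vertices. Let $Q$ be the average of these $M/2$ bijections.

The alignment $Q$ fixes the markers, and both graphs are bipartite between core and markers. So $T_Q$ has two off-diagonal blocks that are adjoint to each other. It follows that
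$$\big(n\,\gamma_{2\to2}(Q)\big)^2=\max_\theta\sum_{v,w\text{ core}}Q(v,w)\,\big\langle\mathbf 1_{N_G(v)}-\mathbf 1_{N_H(w)},\theta\big\rangle^2,\tag{4}$$
where $\theta$ ranges over the Euclidean unit vectors indexed by the markers.

Put $\vartheta(\omega,c):=\sum_{\sigma,i}\sigma\,\theta(\omega,c,\sigma,i)$, so that $\|\vartheta\|^2\le2k$. If $v$ has pattern $z$ in $G$ and $w$ has pattern $z'$ in $H$, then the inner product in (4) equals $\langle\frac12(z-z'),\vartheta\rangle$. Only two kinds of pairs contribute.

- For the tree edges of level $j$, the vector $\frac12(z-z')$ is $\pm(\chi_a\mathbf 1_I,\chi_a\mathbf 1_I)$ on the left and $\pm(\chi_a\mathbf 1_I,-\chi_a\mathbf 1_I)$ on the right. All these vectors are pairwise orthogonal and have squared norm $2^{j+1}$. Each pair has mass $2^{-j-1}$. By Bessel's inequality, the level contributes at most $\|\vartheta\|^2$.
- For the pairs $(a^+,a^-)$, the vectors $(0,\chi_a)$ are pairwise orthogonal and have squared norm $M$. Each pair has mass $2/M$, so together they contribute at most $2\|\vartheta\|^2$.

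There are $k-1$ levels, so (4) is at most $2k(k+1)\le4k^2$. Hence $\mathsf d_2^{\mathsf{OT}}\le2k\le2\log n$. ∎

### D.2 The Upper Bound

Fix $p,q$ with $2\le s<\infty$, and put $s_1:=q$ and $s_2:=p^*$. Let $Q\in\mathrm{DS}(V,W)$ and $t:=\gamma_{p\to q}(Q)$.

Let $\mathcal U$ be the disjoint union of $V$ and $W$. For $f\colon\mathcal U\to\mathbb R$ and $R\in\mathrm{DS}(V,W)$, write
$$\nabla f(v,w):=f(v)-f(w),\qquad\|\nabla f\|_{r,R}:=\Big(\frac1n\sum_eR(e)\,|\nabla f(e)|^r\Big)^{1/r}.$$
Norms of functions on $V$, $W$ or $\mathcal U$ refer to the uniform probability measure. Writing a function on $\mathcal U$ as the pair of its restrictions to $V$ and $W$, define
$$\mathcal F_1:=\Big\{\tfrac1n(A\theta,BQ^\top\theta)\;\Big|\;\theta\in\mathbb R^V,\ \|\theta\|_p\le1\Big\},$$
$$\mathcal F_2:=\Big\{\tfrac1n(AQ\theta,B\theta)\;\Big|\;\theta\in\mathbb R^W,\ \|\theta\|_{q^*}\le1\Big\}.$$
In both cases $\frac1n\sum_u|\theta(u)|\le1$. Hence each $\mathcal F_i$ lies in the convex hull of $2n$ functions $\mathcal U\to[-1,1]$, namely the columns of the defining matrices and their negatives.

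The following reduction uses a three-term decomposition in the spirit of Pikhurko's argument for edit distance [15].

**Lemma 16.** *Every $f\in\mathcal F_i$ satisfies $\|\nabla f\|_{s_i,Q}\le t$. Moreover, every permutation matrix $P$ satisfies*
$$\gamma_{p\to q}(P)\le t+\sum_{i=1}^2\sup_{f\in\mathcal F_i}\|\nabla f\|_{s_i,P}.$$

*Proof.* For $f\in\mathcal F_1$, we have $\nabla f=T_Q\tilde\theta$ on $\operatorname{supp}Q$, where $\tilde\theta(v,w):=\theta(v)$. For $f\in\mathcal F_2$, the same holds with $\tilde\theta(v,w):=\theta(w)$. These lifts preserve norms, so the first assertion follows from $\gamma_{p\to q}(Q)=\gamma_{q^*\to p^*}(Q)=t$.

For the second assertion, let $P=P_\pi$, and let a matrix $X$ act by $\theta\mapsto X\theta/n$. Then $\gamma_{p\to q}(P)$ is the norm from $L^p$ to $L^q$ of
$$A-PBP^\top=(A-PBQ^\top)-P(Q^\top A-BQ^\top)+P(AQ-PB)^\top.$$
Left multiplication by $P$ does not change this norm. We bound the three terms in turn.

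The first matrix maps $\theta$ to $v\mapsto\nabla f(v,\pi(v))$, where $f\in\mathcal F_1$ corresponds to $\theta$. Its norm is therefore the supremum for $i=1$.

The matrix $Q^\top A-BQ^\top$ maps $\theta$ to $w\mapsto\sum_vQ(v,w)\nabla f(v,w)$. By Jensen's inequality and the first assertion, its norm is at most $t$.

By duality, the norm of the last term equals the norm of $AQ-PB$ from $L^{q^*}$ to $L^{p^*}$. This is the supremum for $i=2$. ∎

The next lemma is used for graphs of small order.

**Lemma 17.** *Let $1\le r<\infty$ and $0<t\le1/2$, and let $P$ be a random permutation matrix with $\mathbb EP=Q$. With probability at least $2/3$, all $f\colon\mathcal U\to[-1,1]$ with $\|\nabla f\|_{r,Q}\le t$ satisfy*
$$\|\nabla f\|_{r,P}\le18r\sqrt t\,\log(2n/t).$$

*Proof.* Set $\varphi:=1/(4\log(2n))$, $\ \beta:=t^{-r/2}$ and $J:=\lceil\log\beta\rceil\le r\log(1/t)$.

**Expander Decomposition.** Consider any subgraph of $\operatorname{supp}Q$, with edge weights $Q$. Let $\deg$ denote its weighted degree and $\operatorname{vol}(S):=\sum_{u\in S}\deg u$. Start with the partition $\{\mathcal U\}$. Whenever a part $X$ has a subset $S$ with $\operatorname{vol}(S)\le\operatorname{vol}(X)/2$ that sends weight less than $\varphi\operatorname{vol}(S)$ to $X\setminus S$, split $X$ into $S$ and $X\setminus S$.

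For each split, charge $\varphi\deg u$ to every $u\in S$. A vertex of positive degree is charged at most $\log(\operatorname{vol}(\mathcal U)/\deg u)$ times. The entropy of a distribution on $2n$ points is at most $\log(2n)$. So the edges between final parts have weight at most $\varphi\operatorname{vol}(\mathcal U)\log(2n)$, which is half of the total weight.

**A Poincaré Inequality.** Let $X$ be a final part and $E_X$ its set of internal edges. Let $\mu$ be a median of $f$ on $X$, weighted by $\deg$. Put
$$Y:=\sum_{u\in X}\deg(u)\,|f(u)-\mu|^r,\qquad\mathcal E_X:=\sum_{e\in E_X}Q(e)\,|\nabla f(e)|^r,$$
and $g:=\operatorname{sgn}(f-\mu)\,|f-\mu|^r$.

For $\tau>0$, the subsets $\{g>\tau\}$ and $\{g<-\tau\}$ of $X$ each have at most half its volume. Integrating their expansion over $\tau$, and then using the mean value theorem and Hölder's inequality, we get
$$\varphi Y\le\sum_{e\in E_X}Q(e)|\nabla g(e)|\le r\sum_{e\in E_X}Q(e)|\nabla f(e)|\max_{u\in e}|f(u)-\mu|^{r-1}\le r\,\mathcal E_X^{1/r}\,Y^{1-1/r}.$$
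Thus $Y\le(r/\varphi)^r\mathcal E_X$.

Call an edge of $E_X$ *heavy* if both its ends have $\deg\ge1/\beta$. Every matching $M\subseteq E_X$ of heavy edges satisfies
$$\sum_{e\in M}|\nabla f(e)|^r\le2^{r-1}\beta Y\le\beta\,(2r/\varphi)^r\,\mathcal E_X.\tag{5}$$

**Rounding.** Apply the decomposition to $\operatorname{supp}Q$, then to the edges between parts, and so on, for $J$ rounds. The sets $E_X$ from all rounds are disjoint. The edges remaining at the end have weight at most $n/\beta$. In each round, the internal edges that are not heavy have weight at most $2n/\beta$.

So the edges that are never heavy have total weight at most $3Jn/\beta$. By Markov's inequality, with probability at least $2/3$, the matching $P$ uses at most $9Jn/\beta$ of them. Each has $|\nabla f|\le2$. In this event, summing (5) over all parts of all rounds gives
$$\|\nabla f\|_{r,P}\le\frac{2r}\varphi\beta^{1/r}t+2\Big(\frac{9J}\beta\Big)^{1/r}\le\big(8r\log(2n)+18J\big)\sqrt t.\qquad∎$$

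For graphs of large order, the loss is only a constant factor.

**Lemma 18.** *There is an absolute constant $n_0$ such that, if $0<t\le1/2$ and $n\ge\max\{n_0,t^{-6s}\}$, then some permutation matrix $P$ satisfies $\|\nabla f\|_{s_i,P}\le18t$ for $i=1,2$ and all $f\in\mathcal F_i$.*

*Proof.* Let $k:=\lceil t^{-s}\rceil\le2t^{-s}$. Write $f\in\mathcal F_i$ as a convex combination of the $2n$ functions described before Lemma 16. The average $f'$ of $k$ independent samples from this combination has $\mathbb E\|f-f'\|_2^2\le1/k\le t^s$.

Since $|f-f'|\le2$ and $s\ge2$, some outcome has $\|f-f'\|_s\le2t$. For every $R\in\mathrm{DS}(V,W)$, it follows that
$$\|\nabla(f-f')\|_{s_i,R}\le\|\nabla(f-f')\|_{s,R}\le2\|f-f'\|_s\le4t.\tag{6}$$
Let $\mathcal N_i$ be the set of approximations chosen in this way. Then $|\mathcal N_i|\le(2n)^k$, and $\|\nabla f'\|_{s_i,Q}\le5t$ for all $f'\in\mathcal N_i$.

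Apply Lemma 12 with $\eta:=t^s$ to obtain a random matching $M$. For $f'\in\mathcal N_i$, use the coefficients $a_e:=|\nabla f'(e)/2|^{s_i}$ and $\mu:=n(5t/2)^{s_i}\ge nt^s$. The inequality
$$\sum_{e\in M}|\nabla f'(e)|^{s_i}\le2n(5t)^{s_i}\tag{7}$$
fails with probability at most $\exp(-nt^{2s}/20)$.

As $nt^{3s}\ge\sqrt n$, a sufficiently large $n_0$ ensures that $nt^{3s}/20>\ln4+2\ln(2n)$. This implies $2(2n)^k\exp(-nt^{2s}/20)<1/2$. So with probability greater than $1/2$, inequality (7) holds for both $i$ and all $f'\in\mathcal N_i$. By Markov's inequality, $n-|M|\le2nt^s$ with probability at least $1/2$.

Fix an outcome with both properties, and extend it arbitrarily to a perfect matching $P$. Then
$$\|\nabla f'\|_{s_i,P}^{s_i}\le2(5t)^{s_i}+2t^s\,2^{s_i}\le2(5t)^{s_i}+2(2t)^{s_i},$$
so $\|\nabla f'\|_{s_i,P}\le14t$. Together with (6), this proves the lemma. ∎

*Proof of Theorem 11.* Let $Q$ be optimal. As $\delta_{p\to q}\le1$, we may assume $t\le1/2$. If $n\ge\max\{n_0,t^{-6s}\}$, then Lemmas 16 and 18 give $\delta_{p\to q}\le37t$.

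Otherwise, $\log(2n/t)=O(s\log(2/t))$. Take a random permutation matrix $P$ with $\mathbb EP=Q$. With probability at least $1/3$, the conclusion of Lemma 17 holds for both $r=s_1$ and $r=s_2$. Lemma 16 then gives
$$\delta_{p\to q}\le t+36s\sqrt t\,\log(2n/t)=O\big(s^2\sqrt t\,\log(2/t)\big).\qquad∎$$
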